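\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\action}{f_\sharp}
\newcommand{\destab}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{Div}

\title{A short proof of the Diller--Lin theorem on invariant two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diller and Lin proved that if a rational self-map of a projective surface has distinct dynamical degrees and preserves a meromorphic two-form, then the form is zero-free on some birational model. We give a short and elementary proof. On a model chosen by an extremal property of the form alone, the divisor $Z$ of zeros is nef and satisfies $f^*Z\leq Z$. If $Z\neq 0$, the Hodge index theorem and the triangle inequality force the two degrees to agree. Independently, we shorten the proof of their criterion for algebraic stability.
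\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{introduction}

Polynomial automorphisms of $\C^2$ multiply the form $dx\wedge dy$ by a constant, and monomial maps do the same to $\frac{dx\wedge dy}{xy}$. On $\cp^2$ both forms have poles but no zeros. The main theorem of Diller and Lin \cite{DiLi} says that the absence of zeros is a general phenomenon.

Let $S$ be a smooth complex projective surface and $\eta\neq 0$ a meromorphic two-form on it. A rational map $f:S\to S$ \emph{preserves} $\eta$ if $f^*\eta=\delta\eta$ with $\delta\in\C^*$. Write $\lambda_1$ for the first dynamical degree of $f$ and $\lambda_2$ for its topological degree.

\begin{thma}[Diller--Lin]
If $\eta$ is preserved by a rational map $f:S\to S$ with $\lambda_1\neq\lambda_2$, then $\psi^*\eta$ is zero-free for some smooth projective surface $X$ and birational map $\psi:X\to S$.
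\end{thma}

The only proof we know of is the original one \cite[\S 4]{DiLi}, which is spectral. It bounds the eigenvalues of $f^*$ on divisors supported on the zeros of $\eta$ by a case analysis of a Perron--Frobenius eigenvector. It then pairs these divisors with a nef eigenclass for $f_*$ and separates two cases, according to whether the intersection form on them is definite. One case ends by contracting curves, and the other by the push-pull formula of Diller and Favre \cite{DiFa}.

Our proof needs no spectral theory, no push-pull formula and neither case analysis. We choose the model before looking at the map, and then follow a single divisor. Write $\Div\eta=Z-P$ as zeros minus poles, and take a model that minimizes first $Z\cdot P$ and then the number of components of $Z$. There $Z$ is nef, and a local computation gives $f^*Z\leq Z$. If $Z\neq 0$, the triangle inequality on the orthogonal complement of $Z$ bounds the degrees of all iterates from both sides. The outcome is somewhat stronger than Theorem A.

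\begin{thmb}
There is a birational map $\psi:X\to S$, depending only on $\eta$, with the following property. If $\psi^*\eta$ has zeros, then for any rational $f:X\to X$ preserving $\psi^*\eta$ and any ample divisor $H$, the degrees $d_n:=(f^n)^*H\cdot H$ satisfy
$$
\tfrac12 d_0\;\leq\;\lambda_2^{-n}d_n\;\leq\; d_0+d_1n^2 \qquad\text{for all } n\geq 0.
$$
\end{thmb}

Since $\lambda_1=\lim d_n^{1/n}$, Theorem A follows at once. The proof of Theorem B consists of Lemma \ref{local} and \S\ref{zeros}.

Several ingredients have precedents. The blowup computation in Lemma \ref{model} is that of \cite[Lemma 4.2]{DiLi}, and the use of adjunction to find a contractible curve occurs in \cite{DJS, DiLi}. Since $Z\sim K_X+P$, the inequality $f^*Z\leq Z$ is a relative of Castelnuovo's invariance of adjoint linear systems (see \cite{BPV}). Its closest antecedent is \cite[Corollary 3.2]{DJS}, which concerns invariant curves of algebraically stable birational maps. Our last step is a finite dimensional form of an estimate along horospheres, in the spirit of \cite{BFJ, Ca}.

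The rest of the paper, which is not needed for Theorem A, treats the two results of \cite{DiLi} on algebraic stability for general zero-free forms. Recall that $f$ is \emph{algebraically stable} if $(f^n)^*=(f^*)^n$ for all $n$. This holds exactly when $f$ has no \emph{destabilizing} curve, that is, no irreducible curve contracted to a point whose forward orbit reaches the indeterminacy set $I(f)$; see \cite{FoSi} and \cite[Theorem 1.14]{DiFa}. We keep the terminology and lettering of \cite{DiLi}.

\begin{defn}
Let $f$ preserve a zero-free form $\eta$. An \emph{elaboration} is a modification (a composition of point blowups) after which the form is still zero-free. The map $f$ is \emph{corrigible} if every elaboration has a further elaboration on which $f$ is algebraically stable. It is \emph{corrigible along $\eta$} if every elaboration has a further elaboration on which no pole is destabilizing.
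\end{defn}

\begin{thmc}[Diller--Lin]
Let $f:S\to S$ preserve a zero-free form. If some modification makes $f$ algebraically stable, then so does some elaboration.
\end{thmc}

\begin{thmd}[Diller--Lin]
For $f:S\to S$ preserving a zero-free form $\eta$, corrigibility and corrigibility along $\eta$ are equivalent.
\end{thmd}

For Theorem D we reverse the order of the argument in \cite[\S\S 5--7]{DiLi}. We first stabilize $f$, unconditionally, on a non-compact surface in which no pole is contracted. The hypothesis is used only at the end, to return to a compact surface. This removes the need to carry a list of conditions through successive blowups, and a direct substitution replaces the appeal to monomialization. The use of residues, of stray primes and of matching depths around a cycle comes from \cite{DiLi}. For $\eta=\frac{dx\wedge dy}{xy}$, the non-compact surface and the notion of stability on it appear in work of Diller and Roeder \cite{DiRo1, DiRo2}.

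\section{Rational maps and two-forms}
\label{background}

Unless we say otherwise, surfaces are smooth, complex and projective, and rational maps are dominant. We keep the name $\eta$ for the pullback of $\eta$ to any birational model. On each model we write $\Div\eta=Z-P$, with $Z$ and $P$ effective and without common components.

Let $N(X)$ be the lattice of divisors on $X$ modulo numerical equivalence $\equiv$. We use the following textbook facts (see \cite[Chapter V and Appendix A]{Har}).
\begin{itemize}
\item \emph{Projection formula.} If $g:\Gamma\to X$ is a surjective morphism of surfaces, then $g^*D\cdot D'=D\cdot g_*D'$ and $g_*g^*D=(\deg g)D$.
\item \emph{Adjunction and Castelnuovo's criterion.} An irreducible curve $C$ with $C^2<0$ and $K_X\cdot C<0$ has $K_X\cdot C=-1$ and is the exceptional curve of a point blowup.
\item \emph{Hodge index theorem.} The intersection form is not positive semidefinite on any plane in $N(X)\otimes\R$. In particular, if $A\not\equiv 0$ and $A^2\geq 0$, then it is negative semidefinite on $A^\perp$.
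\end{itemize}

A \emph{resolution} of $f:X\to X$ is a modification $\pi:\Gamma\to X$ such that $g:=f\circ\pi$ is a morphism. The divisor $f^*D:=\pi_*g^*D$ agrees with the usual pullback on $X\setminus I(f)$, and $f^*$ acts on $N(X)$. The first dynamical degree is
$$
\lambda_1=\lim_{n\to\infty}\big((f^n)^*H\cdot H\big)^{1/n},
$$
for any ample $H$. Like $\lambda_2$, it is unchanged by birational conjugacy \cite{DiFa, DiSi}.

We also need one local computation.

\begin{lem}
\label{local}
Suppose that a rational map $g$ between surfaces contracts an irreducible curve $C$ to a point $p$. Let $\omega$ be a meromorphic two-form near $p$ whose polar divisor has multiplicity at most $1$ at $p$. Then $g^*\omega$ has no pole along $C$. If $\omega$ is holomorphic at $p$, then $g^*\omega$ vanishes along $C$.
\end{lem}

\begin{proof}
In suitable coordinates centered at $p$ we have $\omega=a\,\frac{dx}{x}\wedge dy$ with $a$ holomorphic. Near a general point of $C=\{s=0\}$, write $x\circ g=s^mu$ and $y\circ g=sv$, with $u,v$ holomorphic and $u$ a unit. Then
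$$
g^*\Big(\frac{dx}{x}\wedge dy\Big)=m\,ds\wedge dv+\frac{du}{u}\wedge d(sv)
$$
is holomorphic. If $\omega$ is holomorphic, then $a(p)=0$, so $a\circ g$ vanishes along $C$.
\end{proof}

\section{Removing zeros of invariant two-forms}
\label{zeros}

Here we prove Theorem B, and with it Theorem A. Among all birational maps $\psi:X\to S$, consider those that minimize the non-negative integer $Z\cdot P$. Among these, fix one for which $Z$ has the fewest irreducible components.

\begin{lem}
\label{model}
We have $\mult_pP\leq 1$ for every $p\in\supp Z$, and $Z$ is nef.
\end{lem}

\begin{proof}
Suppose that $k:=\min\{\mult_pZ,\ \mult_pP-1\}$ is positive for some $p$. Let $\sigma$ be the blowup of $p$, with exceptional curve $E$. Since $\Div\sigma^*\eta=\sigma^*Z-\sigma^*P+E$, the new divisors of zeros and poles are $\sigma^*Z-kE$ and $\sigma^*P-(k+1)E$. Their intersection number is $Z\cdot P-k(k+1)$, contrary to minimality.

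Suppose next that $Z\cdot C<0$ for an irreducible curve $C$. Then $C$ is a component of $Z$, with $C^2<0$ and $P\cdot C\geq 0$. So $K_X\cdot C=Z\cdot C-P\cdot C$ is negative. It therefore equals $-1$, which forces $P\cdot C=0$. Thus $C$ is disjoint from $P$ and can be blown down. Doing so preserves $Z\cdot P$ and removes a component of $Z$, again contrary to minimality.
\end{proof}

\begin{lem}
\label{decrease}
If $f:X\to X$ preserves $\eta$, then $f^*Z\leq Z$.
\end{lem}

\begin{proof}
Let $C$ be a component of $f^*Z$, and let $p\in\supp Z$ be the image of a general point of $C$. Near $p$ write $\eta=h\omega$, where $h$ is a local equation for $Z$ and $\Div\omega=-P$. If $f(C)$ is a curve, then $p$ is a general point on a component of $Z$, and $\omega$ is holomorphic at $p$. If $f(C)=p$, then Lemma \ref{local} applies to $\omega$, by Lemma \ref{model}. Either way $f^*\omega$ has no pole along $C$, and so
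$$
\ord(C,\eta)=\ord(C,f^*\eta)\geq\ord(C,h\circ f)=\ord(C,f^*Z).
$$
Since $\ord(C,Z)\geq\ord(C,\eta)$, we are done.
\end{proof}

\begin{lem}
\label{fixed}
Suppose $Z\neq 0$ and $f:X\to X$ preserves $\eta$. If $\pi:\Gamma\to X$ is a resolution of $f$ and $g=f\circ\pi$, then $g^*Z\equiv\pi^*Z$.
\end{lem}

\begin{proof}
Put $A=\pi^*Z$ and $B=g^*Z$, so that $A\cdot B=Z\cdot f^*Z$. As $Z$ is nef and $0\leq f^*Z\leq Z$,
$$
0\leq A\cdot B\leq Z^2=A^2\leq\lambda_2Z^2=B^2.
$$
Hence the intersection form is positive semidefinite on the span of $A$ and $B$. By the Hodge index theorem, $B\equiv cA$ for some $c\in\R$. Applying $\pi_*$ gives $f^*Z\equiv cZ$. Intersecting with ample divisors shows that $c>0$, because $A$ and $B$ are effective and non-zero, and that $c\leq 1$, because $f^*Z\leq Z$. Finally $c$ is an integer, since $f^*$ maps the primitive vector of $N(X)$ on the ray through $Z$ into $N(X)$. So $c=1$.
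\end{proof}

\begin{proof}[Proof of Theorem B]
Assume $Z\neq 0$ and write $\lambda=\lambda_2$. Fix $n$ and a common resolution $\pi:\Gamma\to X$ of $f,\dots,f^n$. For $0\leq k\leq n$, the morphism $g_k:=f^k\circ\pi$ has degree $\lambda^k$. Set
$$
H_k:=\lambda^{-k}g_k^*H,\qquad A:=\pi^*Z.
$$
If $j\leq k$, then $g_k^*H$ and $g_j^*\big((f^{k-j})^*H\big)$ differ only by curves that $g_j$ contracts to points of $I(f^{k-j})$. The projection formula therefore gives $g_j^*H\cdot g_k^*H=\lambda^jd_{k-j}$, that is,
\begin{equation}
\label{gram}
H_j\cdot H_k=\lambda^{-k}d_{k-j}.
\end{equation}

By Lemma \ref{fixed} applied to $f^k$, we have $H_k\cdot A=H_k\cdot g_k^*Z=H\cdot Z$ for every $k$. So all differences $H_k-H_j$ lie in $A^\perp$. Since $A\not\equiv 0$ and $A^2\geq 0$, the Hodge index theorem says that $|D|:=\sqrt{-D^2}$ is a seminorm on $A^\perp$. By \eqref{gram},
$$
|H_{k+1}-H_k|^2\leq 2H_k\cdot H_{k+1}\leq 2d_1.
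$$
Using \eqref{gram} again, together with the triangle inequality, we obtain
$$
0\;\leq\;2\lambda^{-n}d_n-(1+\lambda^{-n})d_0\;=\;|H_n-H_0|^2\;\leq\;2d_1n^2.
$$
Both bounds in Theorem B follow.
\end{proof}

\section{The limit of strong elaborations}
\label{limit}

We turn to Theorems C and D. From now on $\eta$ is zero-free on $S$, the map $f:S\to S$ preserves it, and $f_X$ denotes the lift of $f$ to a modification $X$.

Call a point $p$ \emph{simple} if $\mult_pP=1$ and \emph{multiple} if $\mult_pP>1$. On an elaboration, blowing up $p$ creates a curve along which $\eta$ has order $1-\mult_pP$. So elaborations are the sequences of blowups centered on poles. An elaboration is \emph{strong} if all its centers are multiple points. No multiple point lies over a simple point, and no point of a pole lies over a point off the poles. Hence the blowups in any modification can be reordered so that those at multiple points come first, those at simple points second, and those off the poles last.

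Let $X^\circ$ be the complement of the multiple points in $X$. A strong elaboration $Y\to X$ is an isomorphism over $X^\circ$, so that $X^\circ\subset Y^\circ$. Any two strong elaborations are dominated by a third, obtained by performing the blowups of both.

\begin{defn}
The complex surface $\hat S$, non-compact in general, is the union of the $X^\circ$ over all strong elaborations $X\to S$. We let $\Sigma\subset\hat S$ be the union of the poles of $\eta$ in $\hat S$.
\end{defn}

These poles are smooth, disjoint and of order one. For each strong $X$, the blowdowns define a map $\hat S\to X$ which is the identity on $X^\circ$. Every point of $\hat S\setminus X^\circ$ lies on a pole that this map contracts.

\subsection{Primes}
A \emph{prime} is an irreducible curve on a modification of $S$, taken up to strict transform. Its \emph{order} is the order of $\eta$ along it, and its \emph{center} on a model is its image there. We recall Zariski's lemma \cite[Lemma 2.45]{KoMo}: a discrete valuation of $\C(S)$ whose residue field has transcendence degree one is given by a curve after finitely many blowups of its center. In particular, each prime $E$ has an image prime $\action E$, defined by
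$$
\ord(E,w\circ f)=m\,\ord(\action E,w)\qquad\text{for all } w\in\C(S)^*,
$$
where $m\geq 1$ is an integer. At a general point of $E$, the map has the local form $(x,y)\mapsto(x^m,y)$. Hence
$$
\ord(E,\eta)+1=m\big(\ord(\action E,\eta)+1\big).
$$
So $E$ is a pole if and only if $\action E$ is, and if $E$ has order $0$ or $-1$, then $\action E$ has the same order.

By Lemma \ref{local}, a prime of order $0$ is never centered at a point off the poles, and a pole is never centered at a point that is not multiple. Blowing up the center for as long as it is a multiple point, we see that every prime of order $-1$ is a curve in $\hat S$. We see likewise that every prime of order $0$ is either a curve of $S$ or is centered at some $p\in\Sigma$. In the latter case it is one of the primes $E_j(p)$, $j\geq 1$, obtained by blowing up $p$, then the point over $p$ on the strict transform of $\Sigma$, and so on.

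Given a function $\nu:\Sigma\to\{0,1,2,\dots\}$ with finite support, let $\hat S_\nu$ be the result of blowing up each $p$ in this manner $\nu(p)$ times. We identify $\Sigma$ with its strict transform in $\hat S_\nu$.

\subsection{The induced map}

\begin{lem}
\label{restriction}
The map $f$ restricts to a local biholomorphism $\phi:\Sigma\to\Sigma$. The set $I$ of points in $\Sigma$ where $f:\hat S\to\hat S$ is not holomorphic is finite.
\end{lem}

\begin{proof}
Let $C$ be a prime of order $-1$. Choose a strong elaboration on which $C$ and $C'=\action C$ are smooth curves, so that $f$ induces a non-constant morphism $\phi:C\to C'$. If $C=\{x=0\}$ and $\eta=a\,\frac{dx}{x}\wedge dy$ locally, the residue of $\eta$ on $C$ is $a\,dy|_C$. It has order $0$ at simple points and a pole at multiple points. Taking residues in $f^*\eta=\delta\eta$ shows that $\phi$ pulls back the residue on $C'$ to $\delta/m$ times the residue on $C$. Hence at a simple point $\phi$ is unramified and has simple image.

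Now let $p\in I$, and choose a strong $X$ with $p,\phi(p)\in X^\circ$. Then $p\in I(f_X)$, so some prime $F$ centered at $p$ is mapped onto a curve of $X$. As $p$ is simple, $F$ is not a pole. So $\action F$ is not a pole either, and it is already a curve of $S$. Therefore $F$ is one of the finitely many exceptional curves of a fixed resolution of $f:S\to S$. Since $p$ is the center of $F$ in $\hat S$, the set $I$ is finite.
\end{proof}

\begin{lem}
\label{deep}
For each $p\in\Sigma$ there are an integer $J(p)$ and a function $L_p(j)=mj+\tau$, with $m\geq 1$, such that for all $j\geq J(p)$:
\begin{itemize}
\item $\action E_j(p)=E_{L_p(j)}(\phi(p))$;
\item if $\nu(p)=j$ and $\nu(\phi(p))\leq L_p(j)$, then $f:\hat S_\nu\to\hat S_\nu$ is holomorphic at $p$.
\end{itemize}
\end{lem}

\begin{proof}
Choose rational functions $(x,y)$ and $(x',y')$ that give local coordinates centered at $p$ and $\phi(p)$, with $\Sigma$ defined by $x=0$ and $x'=0$. After $j$ blowups the coordinates at $p$ become $(x_j,y)$, where $x=x_jy^j$ and $E_j(p)=\{y=0\}$. Define $x'_k$ similarly. Finitely many blowups resolve any indeterminacy, so for large $j$ the map to $\hat S$ is holomorphic at $(x_j,y)=(0,0)$, with value $\phi(p)$.

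If $w(x,y)$ is a holomorphic germ and $w(0,y)$ has finite order $t$, then $w(x_jy^j,y)$ is $y^t$ times a unit for $j>t$. Factor out powers of $x$ from the numerators and denominators of $x'\circ f$ and $y'\circ f$, and apply this remark to what is left. The function $x'\circ f$ vanishes along $\Sigma$, and the restriction of $y'\circ f$ to $\Sigma$ has a simple zero at $p$ by Lemma \ref{restriction}. So there are integers $m\geq 1$ and $\tau$ such that, for large $j$ and all $k\geq 0$,
$$
x'_k\circ f=x_j^m\,y^{mj+\tau-k}\cdot(\text{unit}),\qquad y'\circ f=y\cdot(\text{unit}).
$$
This map is holomorphic if $k\leq mj+\tau$. If $k=mj+\tau$, it sends $\{y=0\}$ onto $\{y'=0\}$.
\end{proof}

\section{Algebraic stability}
\label{stability}

\subsection{Stabilizing in the limit}
Say that a curve $E$ of $\hat S_\nu$ \emph{lands at} $q$ if the center of $\action E$ in $\hat S_\nu$ is the point $q$. By \S\ref{limit}, this happens exactly when $E$ has order $0$, $q\in\Sigma$, and $\action E=E_k(q)$ with $k>\nu(q)$. So a given prime can be kept from landing at a given point $q$ by making $\nu(q)$ large. Only finitely many curves land: each is contracted by $f:S\to S$ or is some $E_j(p)$ with $j\leq\nu(p)$.

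\begin{prop}
\label{internal}
There exist $\nu$ and a set $U\subset\Sigma$ such that $\phi(U)\subset U$, the map $f:\hat S_\nu\to\hat S_\nu$ is holomorphic at each point of $U$, and all landing points lie in $U$.
\end{prop}

\begin{proof}
Call a prime $E$ of order $0$ \emph{stray} if, in $\hat S$, the center of $\action E$ is a point $q$ but the center of $E$ is not a point of $\phi^{-1}(q)$. By Lemma \ref{deep}, a stray is a curve contracted by $f:S\to S$ or is some $E_j(p)$ with $p\in I$ and $j<J(p)$. So there are finitely many strays, and the corresponding points $q$ form a finite set $Q$.

Let $W\supset I$ be the set of points of $\Sigma$ whose forward $\phi$-orbit meets $I$, and let
$$
\destab:=W\cap\bigcup_{n\geq 0}\phi^n(Q).
$$
This set is finite, because an infinite orbit visits $I$ only finitely often. If it contains a periodic point, it contains the whole cycle. We put $\nu=0$ outside $\destab$. However $\nu$ is chosen on $\destab$, if a curve lands at $q\in W$, then $q\in\destab$ and the curve is
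\begin{equation}
\label{incoming}
\text{a stray, or some } E_j(p) \text{ with } p\in\destab\cap\phi^{-1}(q) \text{ and } j\leq\nu(p).
\end{equation}

Preimages of non-periodic points are non-periodic. List the non-periodic points of $\destab$ so that each comes after its preimages in $\destab$. For each such $q$ in turn, take $\nu(q)$ so large that none of the finitely many curves \eqref{incoming} lands at $q$.

For a cycle $q_0\mapsto\dots\mapsto q_{n-1}\mapsto q_0$ in $\destab$, set
$$
\nu(q_i)=N_i\quad(0\leq i<n),\qquad\text{where } N_{i+1}:=L_{q_i}(N_i).
$$
All $N_i$ tend to infinity with $N_0$. So for $N_0$ large we have $N_i\geq J(q_i)$, and by \eqref{incoming} the only curves that might land on the cycle are the $E_j(q_i)$ with $J(q_i)\leq j\leq N_i$. Now apply Lemma \ref{deep}. If $N_n\leq N_0$, none of these curves lands, because each $L_{q_i}$ is increasing. If $N_n>N_0$, then $f$ is holomorphic at every point of the cycle.

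Let $U$ be the union of $\Sigma\setminus W$ and the cycles with $N_n>N_0$. It is forward invariant and contains all landing points. If $p\in\Sigma\setminus W$, then $p\notin I$ and $\nu(p)=\nu(\phi(p))=0$, so $f$ is holomorphic at $p$ as well.
\end{proof}

\subsection{Returning to a compact surface}

\begin{lem}
\label{descent}
Let $X$ be an elaboration and $\pi:Y\to X$ a modification.
\begin{enumerate}
\item If $\pi$ is an isomorphism over a neighborhood of the poles, then every destabilizing curve for $f_X$ is destabilizing for $f_Y$.
\item If $\pi$ is an isomorphism over a neighborhood of the multiple points, then every destabilizing pole for $f_X$ is destabilizing for $f_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M\subset X$ be the union of the poles in case (1) and the set of multiple points in case (2). A point lies in $M$ exactly when it is the center of a prime of order $\leq 0$, respectively $<0$. Both classes of primes are preserved by $\action$. So the given curve is contracted to a point of $M$, and $f_X(M\setminus I(f_X))\subset M$. Its orbit up to the first point of $I(f_X)$ thus stays in $M$ and lifts to an orbit of $f_Y$. If $f_Y$ were holomorphic at the last point, then $f_X=\pi\circ f_Y\circ\pi^{-1}$ would be too.
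\end{proof}

\begin{proof}[Proof of Theorem C]
Reorder the blowups as in \S\ref{limit}, omit those off the poles, and apply Lemma \ref{descent}(1).
\end{proof}

\begin{proof}[Proof of Theorem D]
An algebraically stable map has no destabilizing pole, which gives one implication. Suppose that $f$ is corrigible along $\eta$. The hypothesis passes to every elaboration, so it suffices to find one elaboration of $S$ on which $f$ is algebraically stable.

Take $\nu$ and $U$ from Proposition \ref{internal}. Choose a strong elaboration $X_0$ such that $X_0^\circ$ contains the support of $\nu$ and all landing points. Let $X\to X_0$ be the blowup prescribed by $\nu$. By hypothesis there is an elaboration $Y\to X$ with no destabilizing pole. By Lemma \ref{descent}(2) we may omit its blowups at simple points, and so assume that $Y\to X$ is strong. Then $Y$ is the blowup, prescribed by $\nu$, of a strong elaboration of $X_0$. Hence $Y^\circ\subset\hat S_\nu$, and the natural map $\rho:\hat S_\nu\to Y$ contracts a pole through each point outside $Y^\circ$.

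Let $C$ be a non-polar curve contracted by $f_Y$. The surfaces $Y$ and $\hat S_\nu$ have the same curves of order $0$, so $C$ lands at a point of $U\cap Y^\circ$. At any $p\in U\cap Y^\circ$ the map $f_Y=\rho\circ f$ is holomorphic, with value $\rho(\phi(p))$. If $\phi(p)\in Y^\circ$, this value lies in $U\cap Y^\circ$ again. Otherwise $\rho$ contracts the pole through $\phi(p)$, so $f_Y$ contracts the pole through $p$ to the point $f_Y(p)$. That pole is not destabilizing, so the orbit of $f_Y(p)$ avoids $I(f_Y)$. It follows that $C$ is not destabilizing, and $f_Y$ is algebraically stable.
\end{proof}

\end{document}
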